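\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bU}{\bar U}
\newcommand{\GS}{\mathcal{G}^S}
\newcommand{\GC}{\mathcal{G}^C}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\av}[1]{\langle #1\rangle_i}

\title[Two viscous shocks and a viscous contact wave]
{A short proof of the stability of two viscous shocks and a viscous contact wave
for the Navier--Stokes--Fourier equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of X.~Huang and H.~Lee: for the one-dimensional
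Navier--Stokes--Fourier system, the superposition of two weak viscous shocks and a
weak viscous contact wave is asymptotically stable under small $H^1$ perturbations,
up to shifts of the shocks. No relation between the three strengths is assumed. The
proof uses the $a$-contraction method, but does not localize the perturbation. An
algebraic identity shows that viscosity and heat conduction together control both
shocks on the whole line. The contact wave is handled by one explicit multiplier and
a Hardy inequality, and the theorem follows from a single Lyapunov inequality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In Lagrangian mass coordinates, a viscous and heat-conducting ideal gas on the line
obeys the Navier--Stokes--Fourier (NSF) system
\begin{equation}\label{NSF}
\left\{\begin{aligned}
&v_t-u_x=0, && x\in\R,\quad t>0,\\
&u_t+p_x=\Big(\mu\frac{u_x}{v}\Big)_x,\\
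&E_t+(pu)_x=\Big(\kappa\frac{\theta_x}{v}\Big)_x+\Big(\mu\frac{uu_x}{v}\Big)_x .
\end{aligned}\right.
\end{equation}
The unknowns are the specific volume $v>0$, the velocity $u$ and the temperature
$\theta>0$. The pressure and the total energy are
\[
p=\frac{R\theta}{v},\qquad E=c_v\theta+\frac{u^2}{2},\qquad c_v=\frac{R}{\gamma-1},
\]
and $R,\mu,\kappa>0$ and $\gamma>1$ are constants. The initial data
$(v_0,u_0,\theta_0)$ tend to constant states $(v_\pm,u_\pm,\theta_\pm)$ as
$x\to\pm\infty$.

For large times the solution is expected to resemble the Riemann solution of the Euler
equations ($\mu=\kappa=0$) with these end states. A left state $(v_l,u_l,\theta_l)$ and
a right state $(v_r,u_r,\theta_r)$ form a shock of speed $\sigma$ when their jumps
satisfy
\begin{equation}\label{RH}
\sigma[v]=-[u],\qquad \sigma[u]=[p],\qquad \sigma[E]=[pu].
\end{equation}
The left state lies on the curve $S_1(v_r,u_r,\theta_r)$ if in addition $\sigma<0$ and
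$v_l>v_r$, and on $S_3(v_r,u_r,\theta_r)$ if $\sigma>0$ and $v_l<v_r$. It lies on the
contact curve $CD_2(v_r,u_r,\theta_r)$ if $[u]=[p]=0$. The pattern considered here is
\begin{equation}\label{pattern}
\begin{gathered}
(v_-,u_-,\theta_-)\in S_1(v_*,u_*,\theta_*),\qquad
(v_*,u_*,\theta_*)\in CD_2(v^*,u^*,\theta^*),\\
(v^*,u^*,\theta^*)\in S_3(v_+,u_+,\theta_+).
\end{gathered}
\end{equation}

Each of the three waves has a viscous version. For $i=1,3$, the viscous $i$-shock is
the traveling wave $(\tilde v_i,\tilde u_i,\tilde\theta_i)(x-\sigma_it)$ of \eqref{NSF}
with the speed and end states of the $i$-shock. It exists and is unique up to
translation \cite{Gi}, and we normalize it by $\tilde u_i(0)=(u_l+u_r)/2$. The viscous
contact wave \cite{HXY} is
\begin{equation}\label{VCD}
v^D=\frac{R\Theta}{p_*},\qquad
u^D=u_*+\frac{(\gamma-1)\kappa}{R\gamma}\frac{\Theta_x}{\Theta},\qquad
\theta^D=\Theta,
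\end{equation}
where $p_*=R\theta_*/v_*$ and $\Theta=\Theta(x/\sqrt{1+t})>0$ is the unique
self-similar solution \cite{DP} of
\begin{equation}\label{Theta}
\Theta_t=k\Big(\frac{\Theta_x}{\Theta}\Big)_x,\qquad
k=\frac{(\gamma-1)\kappa p_*}{R^2\gamma},\qquad
\Theta(-\infty)=\theta_*,\quad \Theta(+\infty)=\theta^* .
\end{equation}
Given shifts $X_1(t)$ and $X_3(t)$, the composite wave is
\begin{equation}\label{comp}
\begin{aligned}
(v^X,u^X,\theta^X)(t,x):={}&\sum_{i\in\{1,3\}}
(\tilde v_i,\tilde u_i,\tilde\theta_i)\big(x-\sigma_it-X_i(t)\big)
+(v^D,u^D,\theta^D)(t,x)\\
&-(v_*,u_*,\theta_*)-(v^*,u^*,\theta^*).
\end{aligned}
\end{equation}

The stability of one viscous shock for systems was first obtained by energy estimates
on the antiderivative of the perturbation \cite{MN,KM,Go}. Viscous contact waves of
\eqref{NSF} were treated in \cite{HMX,HXY}. Among composite waves, F.~Huang and
Matsumura \cite{HM} handled two shocks of comparable strengths. F.~Huang, Li and
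Matsumura \cite{HLM} handled a contact wave with rarefactions, by means of a space-time
estimate weighted by the heat kernel.

The method of $a$-contraction with shifts of Kang and Vasseur \cite{KV17,KV21} is based
on the relative entropy \cite{Da,Di} and needs no antiderivatives. Kang, Vasseur and
Wang used it for a shock and a rarefaction in a barotropic gas \cite{KVW23}, and then
for the rarefaction--contact--shock pattern of \eqref{NSF} \cite{KVW}. Han, Kang and
Kim \cite{HKK} treated two barotropic shocks of unrelated strengths by separating them
with moving cutoff functions. X.~Huang and Lee \cite{HL} combined the techniques of
\cite{KVW} and \cite{HKK} to prove the stability of \eqref{comp}. Meng \cite{Me} and
Kwon, Meng and Vasseur \cite{KMV} developed the method for general systems. The setting
of \cite{KMV}, with genuinely nonlinear fields and a positive definite viscosity
matrix, does not include \eqref{NSF}.

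The purpose of this paper is to give a simpler and complete proof of the theorem of
Huang and Lee.

\subsection{Main result}

\begin{theorem}[{\cite[Theorem 1.1]{HL}}]\label{main}
For every $(v_+,u_+,\theta_+)\in\R_+\times\R\times\R_+$ there are $\delta_0,\e_0>0$
with the following property. Let \eqref{pattern} hold with
\begin{equation}\label{weak}
|v_--v_*|+|v_*-v^*|+|v^*-v_+|\le\delta_0,
\end{equation}
and let
\begin{equation}\label{data}
\sum_\pm\|(v_0-v_\pm,u_0-u_\pm,\theta_0-\theta_\pm)\|_{L^2(\R_\pm)}
+\|(v_{0x},u_{0x},\theta_{0x})\|_{L^2(\R)}\le\e_0 .
\end{equation}
Then \eqref{NSF} has a unique global strong solution with these data. There are shifts
$X_1,X_3\in C^1([0,\infty))$ such that
\begin{gather}
(v,u,\theta)-(v^X,u^X,\theta^X)\in C([0,\infty);H^1(\R)),\label{cont}\\
\lim_{t\to\infty}\ \sup_{x\in\R}
\big|(v,u,\theta)(t,x)-(v^X,u^X,\theta^X)(t,x)\big|=0,\label{conv}\\
\lim_{t\to\infty}\dot X_i(t)=0,\qquad i=1,3,\label{Xlim}\\
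X_1(t)+\sigma_1t\le\frac{\sigma_1}{2}t<0<\frac{\sigma_3}{2}t\le X_3(t)+\sigma_3t,
\qquad t>0.\label{sep}
\end{gather}
\end{theorem}

\begin{remark}
Strong solutions are defined in Section~\ref{sec:local}. The constants $\delta_0$ and
$\e_0$ depend only on $(v_+,u_+,\theta_+)$ and $R,\gamma,\mu,\kappa$. In particular,
the three strengths are unrelated to each other, and $\e_0$ does not shrink with them.
\end{remark}

\begin{remark}
The normalization of the profiles is immaterial. The proof gives
$|X_i(t)|\le|\sigma_i|t/4$. If the $i$-th profile is translated to the right by $b_i$,
the theorem therefore holds with the shift $X_i(t)-b_i\beta(t/t_0)$. Here $\beta$ is
smooth, $\beta(0)=0$, $\beta=1$ on $[1,\infty)$, and $t_0$ is large.
\end{remark}

\subsection{Main ideas}

As in \cite{HL}, we estimate a weighted relative entropy and use the Poincar\'e-type
inequality of Kang and Vasseur. There are three simplifications.

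\smallskip
\emph{1. The shocks share the dissipation by direction, and no cutoff is used.}
Let $\psi$ be the perturbation of the velocity and $z$ a suitable multiple of the
linearized perturbation of the temperature. Up to a constant factor, the dissipation is
$\mu\psi_x^2+\kappa_0z_x^2$, where $\kappa_0=(\gamma-1)^2\kappa/(\gamma R)$. We show
that the $1$-shock and the $3$-shock consume $\frac12(\mu+\kappa_0)w_{1x}^2$ and
$\frac12(\mu+\kappa_0)w_{3x}^2$ of it, where
\[
w_1=\frac{\mu\psi-\kappa_0z}{\mu+\kappa_0},\qquad
w_3=\frac{\mu\psi+\kappa_0z}{\mu+\kappa_0}.
\]
Expanding the squares gives
\begin{equation}\label{key}
\mu\psi_x^2+\kappa_0z_x^2=\frac{\mu+\kappa_0}{2}\big(w_{1x}^2+w_{3x}^2\big)
+\frac{\mu\kappa_0}{\mu+\kappa_0}\big(\psi_x^2+z_x^2\big).
\end{equation}
So there is enough dissipation for both shocks at every point, whatever their
positions. This is the main new observation. It removes the cutoffs of \cite{HKK,HL},
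the errors they create in each term, the singular factor $t^{-2}$, and the separate
argument for small times.

\smallskip
\emph{2. All coefficients are frozen at one state.}
Our weight varies by a large constant times the shock strength, and not by its square
root as in \cite{HL}. Every Taylor remainder is then negligible. The shock analysis
becomes one inequality for a quadratic form (Lemma~\ref{lem:form}), with no cubic
estimates. A weight of this size, and the projection onto the shock direction that is
orthogonal for the dissipation (our $w_i$), are also used in \cite{Me,KMV}. We
superpose the waves in the variables $(v,u,s)$, where $s$ is the entropy, so that the
relative entropy identity takes one line. Each $\dot X_i$ is just a multiple of an
average of $\psi$.

\smallskip
\emph{3. One multiplier handles the contact wave.}
The quadratic errors due to the contact wave carry the weight $\rho=(1+t+x^2)^{-1}$.
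Following \cite{HLM}, we control pressure and velocity by multiplying their product by
a primitive of the weight. For the remaining mode we use the entropy itself, whose
equation has no hyperbolic flux. (A function of the entropy is used for this mode in
\cite{LL} too.) The identity $\partial_t((1+t)\rho)=x^2\rho^2$ and a one-line Hardy
inequality then replace the heat kernel lemma of \cite{HLM}.

\smallskip
The proof in \cite{HL} refers to \cite{KVW,HKK,KVW23} for the profile estimates, the
interaction estimates, the entropy identity, the space-time estimate for the contact
wave, the derivative estimates and the continuation argument. What we need of these
steps is proved below. Apart from the existence and uniqueness of the waves in the
statement, we quote only local well-posedness and the center manifold theorem.

Section~\ref{sec:pre} describes the waves. Section~\ref{sec:apriori} states the a
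priori estimate and deduces Theorem~\ref{main} from it. Sections~\ref{sec:zero} and
\ref{sec:high} prove that estimate.

\section{Preliminaries}\label{sec:pre}

We write $\|\cdot\|$ for the norm of $L^2(\R)$ and $\int$ for integration over $\R$.
The index $i$ ranges over $\{1,3\}$ and $j$ over $\{1,2,3\}$. The constants $c,C>0$,
and those implied by $O(\cdot)$ and $\sim$, depend only on $(v_+,u_+,\theta_+)$ and
$R,\gamma,\mu,\kappa$. We assume \eqref{pattern} and \eqref{weak} with $\delta_0$ small.

Let $s=c_v\ln\theta+R\ln v$ and $U=(v,u,s)$. The four constant states are denoted by
$U_-,U_*,U^*,U_+$. We regard $\theta=v^{1-\gamma}e^{s/c_v}$,
$p=Rv^{-\gamma}e^{s/c_v}$ and $E$ as functions of $U$, so that
$\nabla E=(-p,u,\theta)$. System \eqref{NSF} becomes
\begin{equation}\label{sys}
\cP[U]:=U_t+F(U)_x-(B(U)U_x)_x-\Gamma(U)(U_x,U_x)=0,
\end{equation}
where the flux $F$, the matrix $B$ and the symmetric bilinear map $\Gamma$ are given by
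\[
F=(-u,p,0),\qquad
BU_x=\Big(0,\frac{\mu u_x}{v},\frac{\kappa\theta_x}{v\theta}\Big),\qquad
\Gamma(U_x,U_x)=\Big(0,0,\frac{\mu u_x^2}{v\theta}
+\frac{\kappa\theta_x^2}{v\theta^2}\Big).
\]
Set
\[
\lambda=\sqrt{\frac{\gamma p_+}{v_+}},\qquad
\kappa_0=\frac{(\gamma-1)^2\kappa}{\gamma R},\qquad
\iota_j=j-2,\qquad r_i=\Big(-\frac{\iota_i}{\lambda},1,0\Big).
\]
We measure the strengths by $\delta_1=u_--u_*>0$, $\delta_2=|\theta^*-\theta_*|$ and
$\delta_3=u^*-u_+>0$. For a shock, \eqref{RH} gives
$\sigma^2=2\gamma p_r/((\gamma+1)v_l-(\gamma-1)v_r)$. Going through \eqref{pattern}
from right to left, we find that the four states lie within $C\delta_0$ of $U_+$, that
$\delta_j\le C\delta_0$, and that $\sigma_i=\iota_i\lambda+O(\delta_0)$.

\subsection{Viscous shock wave}

The following facts about weak profiles are known (see \cite{KVW}). We derive them by
the center manifold argument of Majda and Pego \cite{MP}.

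\begin{lemma}\label{lem:shock}
Let $\tilde U_i(\xi)$ be the $i$-th profile in the variables $(v,u,s)$, and let
$\tilde m_i=-\tilde u_i'$. Then $u_r<\tilde u_i<u_l$, and
\begin{gather}
\tilde m_i=\Big(\frac{\gamma+1}{2(\mu+\kappa_0)}+O(\delta_0)\Big)
(u_l-\tilde u_i)(\tilde u_i-u_r),\label{logistic}\\
\tilde U_i'=-\tilde m_i\big(r_i+O(\delta_0)\big),\qquad
|\tilde U_i''|\le C\delta_i\tilde m_i,\qquad
\tilde m_i\le C\delta_i^2e^{-c\delta_i|\xi|}.\label{shock}
\end{gather}
\end{lemma}

\begin{proof}
We drop tildes and the index $i$ from the profile. One integration of the traveling
wave equations gives $u-u_l=-\sigma(v-v_l)$ and
\begin{equation}\label{ode}
\begin{aligned}
-\mu\sigma v'&=R(\theta-\theta_l)+(\sigma^2v-p_l)(v-v_l),\\
\frac{(\gamma-1)\kappa}{\sigma v}\,\theta'
&=-R(\theta-\theta_l)-(\gamma-1)p_l(v-v_l)+\frac{\gamma-1}{2}\sigma^2(v-v_l)^2 .
\end{aligned}
\end{equation}
By \eqref{RH}, both end states are equilibria. The sum of the right sides is a
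quadratic polynomial in $v$ alone, with roots $v_l$ and $v_r$. Therefore
\begin{equation}\label{sum}
\mu\sigma v'-\frac{(\gamma-1)\kappa}{\sigma v}\,\theta'
=\frac{\gamma+1}{2}\sigma^2(v-v_l)(v_r-v)=\frac{\gamma+1}{2}(u_l-u)(u-u_r).
\end{equation}

We recall the center manifold theorem \cite{Va}. Near a zero of a smooth vector field
there is a $C^2$ submanifold to which the field is tangent, which contains all nearby
zeros, and whose tangent space at the given zero is the generalized eigenspace of the
eigenvalues with zero real part. We apply it to \eqref{ode}, with $v_l,\theta_l,\sigma$
adjoined as constant unknowns, at the point
$(v,\theta)=(v_l,\theta_l)=(v_+,\theta_+)$, $\sigma=\iota_i\lambda$. There the Jacobian
with respect to $(v,\theta)$ has the rows
\[
-\frac{\gamma-1}{\mu\sigma}\,(p_+,c_v)\qquad\text{and}\qquad
-\frac{\sigma v_+}{\kappa}\,(p_+,c_v).
\]
Its trace is nonzero, and its kernel is the direction $p_+dv+c_vd\theta=0$, that is,
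$ds=0$. Hence, for small $\delta_0$, both end states lie on an invariant curve
$\theta=\vartheta(v)$, with $\vartheta_v=-p_+/c_v+O(\delta_0)$ and
$|\vartheta_{vv}|\le C$ between $v_l$ and $v_r$. Since $m=\sigma v'$, on this curve
\eqref{sum} reads
\begin{equation}\label{reduced}
\Big(\mu-\frac{(\gamma-1)\kappa\,\vartheta_v}{\sigma^2v}\Big)m
=\frac{\gamma+1}{2}(u_l-u)(u-u_r),
\end{equation}
and the bracket equals $\mu+\kappa_0+O(\delta_0)$. So the arc between the end states is
an orbit from the left state to the right state. By uniqueness it is the profile, and
\eqref{logistic} follows.

Along the arc, $dU/du=r_i+O(\delta_0)$ and $|d^2U/du^2|\le C$, while \eqref{reduced}
gives $|m'|\le C\delta_im$. This proves the first two claims in \eqref{shock}. Finally,
$\ell=\ln\frac{u_l-u}{u-u_r}$ satisfies $\ell(0)=0$ and, by \eqref{logistic},
$\ell'\ge c\delta_i$. The last claim follows from
$(u_l-u)(u-u_r)\le\delta_i^2e^{-|\ell|}$.
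\end{proof}

\subsection{Viscous contact wave}

Let $U_2(t,x)$ be the wave \eqref{VCD} in the variables $(v,u,s)$. Its standard bounds
\cite{HXY} are as follows.

\begin{lemma}\label{lem:contact}
We have
\begin{equation}\label{contact}
(1+t)^{1/2}|U_{2x}|+(1+t)\big(|U_{2xx}|+|U_{2t}|\big)\le C\delta_2e^{-cx^2/(1+t)} .
\end{equation}
The first component of $\cP[U_2]$ vanishes, and
$\|\cP[U_2]\|\le C\delta_2(1+t)^{-5/4}$.
\end{lemma}

\begin{proof}
In the variable $\xi=x/\sqrt{1+t}$, the function $L=\Theta'/\Theta$ solves
$L'=-\xi\Theta L/(2k)$. Thus
\[
L(\xi)=L(0)\exp\Big(-\frac1{2k}\int_0^\xi y\,\Theta(y)\,dy\Big).
\]
So $\Theta$ is monotone and lies between $\theta_*$ and $\theta^*$. Since
$\int L=\ln(\theta^*/\theta_*)$, we get $|L(0)|\le C\delta_2$. Hence $L,L',L''$ are
$O(\delta_2e^{-c\xi^2})$, which gives \eqref{contact}. By \eqref{VCD} and \eqref{Theta},
\[
\cP[U_2]=\Big(0,\ u^D_t-\Big(\frac{\mu u^D_x}{v^D}\Big)_x,\
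-\frac{\mu (u^D_x)^2}{v^D\theta^D}\Big)
=O\big(\delta_2(1+t)^{-3/2}e^{-c\xi^2}\big).\qedhere
\]
\end{proof}

\subsection{Poincar\'e-type inequalities}

The first inequality below is that of Kang and Vasseur \cite[Lemma 2.9]{KV21}, written
on the profile. The second is of Hardy type.

\begin{lemma}\label{lem:poincare}
Let $f\in H^1(\R)$, let $m_i$ be any translate of $\tilde m_i$, and put
\[
\av f=\frac1{\delta_i}\int m_if,\qquad \rho=\frac1{1+t+x^2}\quad(t\ge0).
\]
Then
\begin{align}
\int m_i\big(f-\av f\big)^2
&\le\Big(\frac{\mu+\kappa_0}{\gamma+1}+C\delta_0\Big)\|f_x\|^2,\label{poincare}\\
\int\rho f^2&\le3\int x^2\rho^2f^2+\|f_x\|^2.\label{hardy}
\end{align}
\end{lemma}

\begin{proof}
Take the velocity $y\in(u_r,u_l)$ of the translated profile as the variable. By the
Cauchy--Schwarz inequality and Fubini's theorem, the left side of \eqref{poincare}
equals
\begin{align*}
\frac1{\delta_i}\iint_{y_1<y_2}\big(f(y_2)-f(y_1)\big)^2dy_1dy_2
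&\le\frac1{\delta_i}\iint_{y_1<y_2}(y_2-y_1)\int_{y_1}^{y_2}f_y^2\,dy\,dy_1dy_2\\
&=\frac12\int_{u_r}^{u_l}(u_l-y)(y-u_r)f_y^2\,dy .
\end{align*}
Now use $f_y^2\,|dy|=m_i^{-1}f_x^2\,dx$ and \eqref{logistic}. For \eqref{hardy}, expand
$\int(f_x+x\rho f)^2\ge0$, integrate the cross term by parts, and use
$(x\rho)_x=\rho-2x^2\rho^2$.
\end{proof}

\section{A priori estimate and proof of the main theorem}\label{sec:apriori}

Given shifts $X_1,X_3$, let $U_i$, $u_i$ and $m_i$ denote $\tilde U_i$, $\tilde u_i$
and $\tilde m_i$ evaluated at $x-\sigma_it-X_i(t)$. We compare the solution with
\[
\bU=(\bar v,\bar u,\bar s):=U_1+U_2+U_3-U_*-U^*,\qquad
\bar\theta:=\theta(\bU),\qquad\bar p:=p(\bU).
\]
Thus $\bar v=v^X$ and $\bar u=u^X$. The difference $\bar\theta-\theta^X$ will be shown
to tend to zero. Since $\cP[U_i]=-\dot X_iU_{ix}$, we have
\begin{equation}\label{Q}
\cP[\bU]=Q-\sum_i\dot X_iU_{ix},\qquad
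Q:=\cP[U_2]+\Big(\cP[\bU]-\sum_j\cP[U_j]\Big).
\end{equation}
The first component of $Q$ vanishes, because the first equation of \eqref{sys} is
linear. The perturbations are
\[
W=(\phi,\psi,\chi):=U-\bU,\qquad P:=p-\bar p,\qquad
\zeta:=\theta-\bar\theta,\qquad Z:=(\psi,\zeta).
\]

\subsection{Local existence of solutions}\label{sec:local}

Fix smooth functions $(\underline v,\underline u,\underline\theta)$, with
$\underline v,\underline\theta>0$, that equal $(v_\pm,u_\pm,\theta_\pm)$ for
$\pm x\ge1$. A solution of \eqref{NSF} on $[0,T]$ is \emph{strong} if $v$ and $\theta$
have positive lower bounds and
\begin{equation}\label{class}
(v-\underline v,u-\underline u,\theta-\underline\theta)\in C([0,T];H^1),\qquad
(u-\underline u,\theta-\underline\theta)\in L^2(0,T;H^2).
\end{equation}
We use the classical local theory, which goes back to Nash \cite{Na}; see
\cite[Proposition 3.1]{KVW} for this setting.

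\begin{proposition}\label{prop:local}
For each $M>0$ there is $T_0>0$ such that all data with
$\|(v_0-\underline v,u_0-\underline u,\theta_0-\underline\theta)\|_{H^1}\le M$ and
$v_0,\theta_0\ge1/M$ generate a unique strong solution on $[0,T_0]$.
\end{proposition}

\subsection{Construction of the weight function and the shifts}

Both involve one large constant $K$, which is fixed in Lemma~\ref{lem:form}. The weight
is
\begin{equation}\label{weight}
a:=1+\frac{2K}{\lambda}(u_1-u_3).
\end{equation}
The shifts solve
\begin{equation}\label{shift}
\dot X_i=K\av\psi=\frac K{\delta_i}\int m_i\,(u-\bar u),\qquad X_i(0)=0 .
\end{equation}
For a strong solution on $[0,T]$, the function $u$ is bounded and continuous, and
$\tilde u_i',\tilde u_i''\in L^1\cap L^\infty$. So the right side of \eqref{shift} is
continuous in $t$ and globally Lipschitz in $(X_1,X_3)$, and \eqref{shift} has a unique
$C^1$ solution on $[0,T]$. By \eqref{class} and the decay in \eqref{shock} and
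\eqref{contact}, both $W$ and $(v,u,\theta)-(v^X,u^X,\theta^X)$ belong to
$C([0,T];H^1)$.

\subsection{A priori estimate}

Define
\begin{gather*}
\GS:=\int(m_1+m_3)|W|^2,\qquad \GC:=\int\rho\,|W|^2,\qquad
Y:=\|\phi_x\|^2+\|Z_x\|^2,\\
\bD:=\|W_x\|^2+\|Z_{xx}\|^2+\GS+\GC .
\end{gather*}

\begin{proposition}\label{prop:main}
There are $K,\e>0$ and $C_0\ge1$, depending only on $U_+$ and $R,\gamma,\mu,\kappa$,
with the following property. Suppose that $\delta_0\le\e$ and that a strong solution on
$[0,T]$, with the shifts \eqref{shift}, satisfies
\begin{equation}\label{small}
\sup_{[0,T]}\|W\|_{H^1}\le\e .
\end{equation}
Then $Y$ is absolutely continuous, and
\begin{equation}\label{apriori}
\sup_{[0,T]}\|W\|_{H^1}^2+\int_0^T\big(\bD+Y+|\dot Y|\big)\,dt
\le C_0\big(\|W(0)\|_{H^1}^2+\delta_0\big).
\end{equation}
Moreover, on $[0,T]$,
\begin{equation}\label{extra}
|\dot X_i|\le\frac{|\sigma_i|}4,\qquad
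\|\bar\theta-\theta^X\|_{L^\infty}\le C_0\sum_j\delta_je^{-c\delta_jt}.
\end{equation}
\end{proposition}

\subsection{Conclusion}

We deduce Theorem~\ref{main} from Proposition~\ref{prop:main}. By \eqref{data} and the
Sobolev inequality on $\R_\pm$, the data stay within $C(\e_0+\delta_0)$ of
$(v_+,u_+,\theta_+)$. By \eqref{shock} and \eqref{contact},
\[
\sum_\pm\|\bU(0)-U_\pm\|_{L^2(\R_\pm)}+\|\bU_x(0)\|\le C\sqrt{\delta_0}.
\]
Hence $\|W(0)\|_{H^1}\le C(\e_0+\sqrt{\delta_0})$. Choose $\e_0$ and $\delta_0\le\e$ so
small that the right side of \eqref{apriori} is at most $\e^2/4$.

Let $[0,T^*)$ be the maximal interval of existence. The norm $\|W\|_{H^1}$ is
continuous, starts at most at $\e/2$, and by \eqref{apriori} cannot reach $\e$. So
\eqref{apriori} and \eqref{extra} hold for every $T<T^*$. If $T^*$ were finite, the
shifts would be bounded, and Proposition~\ref{prop:local} would apply with the same $M$
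at all times before $T^*$. This contradicts maximality, so $T^*=\infty$.

Property \eqref{cont} was noted after \eqref{shift}, and \eqref{sep} follows from
\eqref{extra}. Since $Y$ and $\dot Y$ are integrable on $(0,\infty)$, we have
$Y(t)\to0$. Therefore
\[
\|(\phi,\psi,\zeta)\|_{L^\infty}^2\le C\|W\|\,Y^{1/2}\to0 .
\]
Together with \eqref{extra}, this proves \eqref{conv}. It also proves \eqref{Xlim},
because $|\dot X_i|\le K\|\psi\|_{L^\infty}$. \qed

\section{Zeroth order estimates}\label{sec:zero}

From now on we assume the hypotheses of Proposition~\ref{prop:main}. The constant $K$
comes from Lemma~\ref{lem:form}, which concerns arbitrary $H^1$ functions and does not
involve the solution or $\e$. Outside the proof of that lemma, constants may depend on
$K$. They never depend on $\e$, $T$ or the strengths, and $\e$ is chosen last.

By \eqref{class} and the equations, $W_t$, $\phi_{xt}$, $Z_t$, $Z_{xx}$ and
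$(B(U)W_x)_x$ belong to $L^2(0,T;L^2)$. This justifies the computations below for
almost every $t$. The aim of this section is the following lemma.

\begin{lemma}\label{lem:zero}
There are absolutely continuous functions $\cE_0(t)\sim\|W\|^2$ and
$\cE_C(t)=O(\|W\|^2)$ such that
\begin{align}
\dot\cE_0+c\big(\|Z_x\|^2+\GS\big)&\le C\e\bD+C\|Q\|,\label{E0}\\
-\dot\cE_C+c\,\GC&\le C\big(\|W_x\|^2+\GS+(1+t)^{-3/2}\|W\|^2+\|Q\|\big).\label{EC}
\end{align}
\end{lemma}

\subsection{Wave interaction estimates}

By \eqref{small} and \eqref{shift}, $|W|\le\e$ and $|\dot X_i|\le K\e$. For small $\e$
we thus have
\begin{equation}\label{speeds}
|\dot X_i|\le\lambda/8,\qquad|\sigma_i-\iota_i\lambda|\le\lambda/8 .
\end{equation}

\begin{lemma}\label{lem:Q}
The bounds \eqref{extra} hold, and
$\sup_{[0,T]}\|Q\|+\int_0^T\|Q\|\,dt\le C\delta_0$.
\end{lemma}

\begin{proof}
The bound on $\dot X_i$ follows from \eqref{speeds}. Put
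\[
n_j=|U_{jx}|+|U_{jxx}|,\qquad
\Delta_j=|\bU-U_j|+|(\bU-U_j)_x|,\qquad I=\sum_jn_j\Delta_j .
\]
Since $\bU_x=\sum_jU_{jx}$, the difference $\cP[\bU]-\sum_j\cP[U_j]$ is the sum over
$j$ of
\[
\big(F'(\bU)-F'(U_j)\big)U_{jx}-\big((B(\bU)-B(U_j))U_{jx}\big)_x
-\Gamma(\bU)(\bU_x,U_{jx})+\Gamma(U_j)(U_{jx},U_{jx}),
\]
so it is $O(I)$. Likewise $\bar\theta-\theta^X$ vanishes at $x=-\infty$, and its
derivative is $\sum_j(\nabla\theta(\bU)-\nabla\theta(U_j))\cdot U_{jx}=O(I)$. In view
of Lemma~\ref{lem:contact}, it suffices to show that
\begin{equation}\label{I}
\|I\|_{L^1\cap L^\infty}\le C\delta_0\,b(t),\qquad
b(t):=\sum_j\delta_je^{-c\delta_jt},
\end{equation}
because $\int_0^\infty b\,dt\le C$.

The intervals $\Omega_j=\{x:|x-\iota_j\lambda t|<\lambda t/2\}$ are disjoint and
ordered from left to right. By \eqref{speeds}, points outside $\Omega_j$ are at
distance at least $\lambda t/4$ from the center of the $j$-th wave. So \eqref{shock}
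and \eqref{contact} give
\[
\|n_j\|_{L^1\cap L^\infty(\R)}\le C\delta_0,\qquad
\|n_j\|_{L^1\cap L^\infty(\R\setminus\Omega_j)}\le Cb(t).
\]
Now write
\[
\bU-U_j=\sum_{j'>j}\int_{-\infty}^xU_{j'x}-\sum_{j'<j}\int_x^\infty U_{j'x}.
\]
This shows that $\Delta_j\le C\delta_0$ everywhere. If $x\in\Omega_j$, the integral of
$U_{j'x}$ avoids $\Omega_{j'}$, so $\Delta_j\le Cb(t)$ there. Estimating $n_j\Delta_j$
separately on $\Omega_j$ and on its complement gives \eqref{I}.
\end{proof}

\subsection{Relative entropy method}

All error terms will be measured by
\[
\omega:=m_1+m_3+\rho,\qquad A:=|W_x|+\sqrt\omega\,|W| .
\]
Note that $\omega\le C$ and $\|A\|^2\le2(\|W_x\|^2+\GS+\GC)\le2\bD$. We have
$m_i\le C\delta_i\sqrt{m_i}$ and $(1+t)^{-1}e^{-cx^2/(1+t)}\le C\rho$. Therefore
Lemmas~\ref{lem:shock} and \ref{lem:contact} give
\begin{equation}\label{bounds}
\begin{gathered}
|U-U_+|+|\bU-U_+|+|a-1|\le C\e,\qquad|\bU_x|+|a_x|\le C\e\sqrt\omega,\\
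|\bU_{xx}|\le C\e\omega,\qquad \bU_t=\lambda\sum_i\iota_im_ir_i+O(\e\omega).
\end{gathered}
\end{equation}
Consequently, for each fixed smooth function $f$ of the state,
\begin{equation}\label{lin}
\begin{aligned}
f(U)-f(\bU)&=\nabla f(U_+)\cdot W+O(\e|W|),\\
\big(f(U)-f(\bU)\big)_x&=\nabla f(U_+)\cdot W_x+O(\e A).
\end{aligned}
\end{equation}
By \eqref{shift} and the Cauchy--Schwarz inequality,
\begin{equation}\label{Xb}
|\dot X_i|\int m_i|W|\le C\GS,\qquad\|\dot X_im_i\|^2\le C\e^2\GS .
\end{equation}

Subtracting \eqref{Q} from \eqref{sys}, we obtain
\begin{equation}\label{pert}
W_t+(-\psi,P,0)_x=H:=\big(B(U)W_x\big)_x+\sum_i\dot X_iU_{ix}+N,
\end{equation}
where
\[
N=\big((B(U)-B(\bU))\bU_x\big)_x+\Gamma(U)(U_x,U_x)-\Gamma(\bU)(\bU_x,\bU_x)-Q .
\]
Since $|N+Q|\le C\big(|W_x|^2+|\bU_x||W_x|+(|\bU_{xx}|+|\bU_x|^2)|W|\big)$, the bounds
\eqref{bounds} imply
\begin{equation}\label{N}
\int|W||N|\le C\e\|A\|^2+\|Q\| .
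\end{equation}

Write $f(U|\bU)=f(U)-f(\bU)-\nabla f(\bU)\cdot W$. In the variables $(v,u,s)$ the
energy plays the role of the convex entropy, and we set
\[
\eta:=E(U|\bU),\qquad\cE_0:=\int a\eta .
\]
Introduce the linear forms in $W$
\[
q:=-\lambda\phi+\frac{p_+}{\lambda c_v}\chi,\qquad
z:=-\lambda\phi+\frac{\lambda\theta_+}{p_+}\chi .
\]
From $p_v=-\gamma p/v$, $p_s=-\theta_v=p/c_v$ and $\theta_s=\theta/c_v$ we get
\begin{equation}\label{hess}
\begin{gathered}
\nabla p(U_+)\cdot W=\lambda q,\qquad
\nabla\theta(U_+)\cdot W=\frac{p_+}{\lambda c_v}z,\\
\eta=\frac12\Big(\psi^2+q^2+\frac{\theta_+}{\gamma c_v}\chi^2\Big)+O(\e|W|^2).
\end{gathered}
\end{equation}
In particular $\cE_0\sim\|W\|^2$. Finally, define the quadratic forms
\[
\mathcal B(W):=\frac12\nabla^2p(U_+)(W,W),\qquad
\cT_i(W):=(\psi-\iota_iq)^2+\frac{\theta_+}{\gamma c_v}\chi^2 .
\]

\begin{lemma}\label{lem:entropy}
We have $\dot\cE_0\le\mathcal F(W)+C\e\bD+C\|Q\|$, where
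\[
\mathcal F(W):=-\frac1{v_+}\int\big(\mu\psi_x^2+\kappa_0z_x^2\big)
+\sum_i\int m_i\Big(\mathcal B(W)-K\cT_i(W)-K\av\psi\,(\psi+\iota_iq)\Big).
\]
\end{lemma}

\begin{proof}
Let $\Lambda=\nabla E(U)-\nabla E(\bU)=(-P,\psi,\zeta)$. The chain rule gives
$\eta_t=\Lambda\cdot W_t+(\Lambda-\nabla^2E(\bU)W)\cdot\bU_t$. By \eqref{pert}, this is
\[
\eta_t+(P\psi)_x=\Lambda\cdot H-p(U|\bU)\,\bar v_t+\theta(U|\bU)\,\bar s_t .
\]
Multiply by $a$ and integrate:
\begin{align*}
\dot\cE_0={}&\int(a_t\eta+a_xP\psi)
+\int a\big(\theta(U|\bU)\bar s_t-p(U|\bU)\bar v_t\big)\\
&-\int(a\Lambda)_x\cdot B(U)W_x
+\sum_i\dot X_i\int a\Lambda\cdot U_{ix}+\int a\Lambda\cdot N .
\end{align*}
By \eqref{weight}, $a_x=\frac{2K}\lambda\sum_i\iota_im_i$ and
$a_t=-2K\sum_i(1+O(\e))m_i$. By \eqref{bounds}, $\bar v_t=-m_1-m_3+O(\e\omega)$ and
$\bar s_t=O(\e\omega)$. Using \eqref{shock}, \eqref{bounds}, \eqref{lin} and
\eqref{hess}, we find that the first four integrands are
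\begin{align*}
a_t\eta+a_xP\psi&=-K\sum_im_i\cT_i(W)+O(\e A^2),\\
a\big(\theta(U|\bU)\bar s_t-p(U|\bU)\bar v_t\big)
&=\sum_im_i\mathcal B(W)+O(\e A^2),\\
(a\Lambda)_x\cdot B(U)W_x&=\frac\mu{v_+}\psi_x^2
+\frac{\kappa}{v_+\theta_+}\Big(\frac{p_+}{\lambda c_v}\Big)^2z_x^2+O(\e A^2),\\
a\Lambda\cdot U_{ix}&=-m_i(\psi+\iota_iq)+O(\e m_i|W|).
\end{align*}
The coefficient of $z_x^2$ equals $\kappa_0/v_+$. The lemma now follows from
\eqref{shift}, \eqref{Xb} and \eqref{N}.
\end{proof}

\subsection{Dominant term estimates}

\begin{lemma}\label{lem:form}
There are $K,c>0$, depending only on $U_+$ and $R,\gamma,\mu,\kappa$, such that for
small $\delta_0$, for any positions of the two shocks, and for every
$W\in H^1(\R;\R^3)$,
\[
\mathcal F(W)\le-c\big(\|\psi_x\|^2+\|z_x\|^2+\GS\big).
\]
\end{lemma}

\begin{proof}
In this proof the constants do not depend on $K$. Define $w_i$ and $V_i$ by
\begin{equation}\label{split}
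w_i=\frac{\mu\psi+\iota_i\kappa_0z}{\mu+\kappa_0},\qquad
W=\big(w_i-\av{w_i}\big)r_i+V_i .
\end{equation}

We first show that the terms containing $K$ control $V_i$. The nonnegative form $\cT_i$
vanishes exactly on the line $\R r_i$. On this line $z=\iota_i\psi$, so $w_i=\psi$ and
$W=w_ir_i$. Hence
\[
|W-w_ir_i|^2+|w_i-\psi|^2\le C\,\cT_i(W)\qquad\text{for all }W\in\R^3 .
\]
Since $V_i=(W-w_ir_i)+\av{w_i-\psi}\,r_i+\av\psi\,r_i$, it follows that
$\av{|V_i|^2}\le C(\av{\cT_i}+\av\psi^2)$. Using
$\av{\psi-\iota_iq}^2\le\av{\cT_i}$, we deduce
\begin{equation}\label{V}
\begin{aligned}
\av{\cT_i}+\av\psi\av{\psi+\iota_iq}
&=\av{\cT_i}+2\av\psi^2-\av\psi\av{\psi-\iota_iq}\\
&\ge\tfrac12\av{\cT_i}+\tfrac32\av\psi^2\ge c\,\av{|V_i|^2}.
\end{aligned}
\end{equation}

Next, $\mathcal B(r_i)=p_{vv}(U_+)/(2\lambda^2)=(\gamma+1)/(2v_+)$. For $0<\alpha<1$,
\eqref{split} and Young's inequality therefore give
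\[
\mathcal B(W)+\alpha|W|^2\le\Big(\frac{\gamma+1}{2v_+}+C\alpha\Big)
\big(w_i-\av{w_i}\big)^2+\frac C\alpha|V_i|^2 .
\]
Integrate against $m_i$, apply \eqref{poincare} to $w_i$, and use \eqref{V}. This yields
\begin{align*}
\mathcal F(W)+\alpha\GS\le{}&-\frac1{v_+}\int\Big(\mu\psi_x^2+\kappa_0z_x^2
-\frac{\mu+\kappa_0}2\big(w_{1x}^2+w_{3x}^2\big)\Big)\\
&+C(\alpha+\delta_0)\int\big(\psi_x^2+z_x^2\big)
+\Big(\frac C\alpha-cK\Big)\sum_i\int m_i|V_i|^2 .
\end{align*}
By \eqref{key}, the first integrand equals
$\frac{\mu\kappa_0}{\mu+\kappa_0}(\psi_x^2+z_x^2)$. Fix $\alpha$ so small that, for
$\delta_0\le\alpha$, half of the first term absorbs the second. Then fix $K$ so large
that the last term is nonpositive.
\end{proof}

By \eqref{lin} and \eqref{hess}, $\|Z_x\|^2\le C(\|\psi_x\|^2+\|z_x\|^2)+C\e\bD$. Thus
Lemmas~\ref{lem:entropy} and \ref{lem:form} prove \eqref{E0}.

\subsection{Estimate near the contact wave}

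It remains to prove \eqref{EC}. Set
\[
g(t,x):=\int_0^x\rho(t,y)\,dy,\qquad h:=(1+t)\rho,\qquad
\cE_C:=\int\Big(g\,\psi P+\frac12h\chi^2\Big).
\]
These weights satisfy
\begin{equation}\label{gh}
\begin{gathered}
g_x=\rho,\qquad|g|\le C(1+t)^{-1/2},\qquad|g_t|\le C(1+t)^{-3/2},\\
h_t=x^2\rho^2,\qquad0<h\le1,\qquad|h_x|\le2\sqrt\rho .
\end{gathered}
\end{equation}
In particular $\cE_C=O(\|W\|^2)$. With $p_v=p_v(U)\le-c$, equation \eqref{pert} gives
\[
\psi_t=-P_x+H_2,\qquad\chi_t=H_3,\qquad
P_t=p_v\psi_x+\nabla p(U)\cdot H+O(|\bU_t||W|).
\]
Put $\Xi=g\psi\nabla p(U)+(0,gP,h\chi)$. We differentiate $\cE_C$ and integrate
$g(-PP_x+p_v\psi\psi_x)$ by parts:
\begin{equation}\label{ECid}
\begin{aligned}
\dot\cE_C={}&\frac12\int\Big(\rho\big(P^2-p_v\psi^2\big)+x^2\rho^2\chi^2\Big)
+\int\Xi\cdot H\\
&+\int O\big(|g_t|+|\bU_t|+|g||\bU_x|+|g||W_x|\big)\,|W|^2 .
\end{aligned}
\end{equation}

By \eqref{lin} and \eqref{hess}, $P^2+\psi^2+\chi^2\sim|W|^2$. So \eqref{hardy},
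applied to $\chi$, bounds the first term of \eqref{ECid} from below by
$c\,\GC-C\|W_x\|^2$.

For the second term, \eqref{bounds}, \eqref{lin} and \eqref{gh} give $|\Xi|\le C|W|$
and $|\Xi_x|\le CA$. We integrate the viscous part of $H$ by parts and use \eqref{Xb}
and \eqref{N}:
\[
\Big|\int\Xi\cdot H\Big|\le C\big(\|A\|\|W_x\|+\GS+\e\|A\|^2+\|Q\|\big).
\]

In the last term, $g_t$ contributes at most $C(1+t)^{-3/2}\|W\|^2$. By \eqref{shock},
\eqref{contact} and \eqref{gh}, we have $|\bU_t|+|g||\bU_x|\le C(m_1+m_3+\e\rho)$,
which contributes at most $C\GS+C\e\GC$. Finally, since
$\|W\|_{L^\infty}^2\le2\|W\|\|W_x\|$,
\[
\int|g||W_x||W|^2\le C(1+t)^{-1/2}\|W\|^{3/2}\|W_x\|^{3/2}
\le C\|W_x\|^2+C(1+t)^{-2}\|W\|^6 .
\]

Recall that $\|A\|^2\le2(\|W_x\|^2+\GS+\GC)$. By Young's inequality and the smallness
of $\e$, all occurrences of $\GC$ in the errors are absorbed by the first term. This
proves \eqref{EC} and completes the proof of Lemma~\ref{lem:zero}. \qed

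\section{Higher order estimates}\label{sec:high}

The derivatives are estimated in the usual way, with a cross term that goes back to
Kanel' \cite{Ka}. Let $\nu=\mu/v_+$ and
\[
\cE_1:=\int\Big(\frac\nu2\phi_x^2-\psi\phi_x\Big).
\]
Since $\theta_s>0$, \eqref{lin} with $f=\theta$ gives $|Z_x|\le CA$ and
$|W_x|\le C(|\phi_x|+|Z_x|+\e A)$. Hence
\begin{equation}\label{equiv}
Y\le C\bD,\qquad\|W_x\|^2\le CY+C\e\bD,\qquad\|W\|^2+Y\sim\|W\|_{H^1}^2 .
\end{equation}

\begin{lemma}\label{lem:high}
With $\mathcal R:=\|Z_x\|^2+\e\bD+\|Q\|$, we have
\begin{align}
\dot\cE_1+c\|\phi_x\|^2&\le C\mathcal R,\label{E1}\\
\frac d{dt}\|Z_x\|^2+c\|Z_{xx}\|^2&\le C\|\phi_x\|^2+C\mathcal R,\label{E2}\\
|\dot Y|&\le C\bD+C\|Q\|.\label{Ydot}
\end{align}
\end{lemma}

\begin{proof}
For any function $U$,
\[
c_v\nabla\theta(U)\cdot\cP[U]
=c_v\theta_t+pu_x-\Big(\frac{\kappa\theta_x}v\Big)_x-\frac{\mu u_x^2}v .
\]
So by \eqref{Q}, $(\bar v,\bar u,\bar\theta)$ satisfies the momentum and temperature
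equations up to errors $O(|Q|+\sum_i|\dot X_i|m_i)$. We subtract these from the
equations for $(v,u,\theta)$. To expand the differences we use
\begin{gather*}
P=\frac{R\zeta-\bar p\phi}v,\qquad
pu_x-\bar p\bar u_x=p\psi_x+P\bar u_x,\qquad
\frac{u_x^2}v-\frac{\bar u_x^2}{\bar v}
=\frac{\psi_x(\psi_x+2\bar u_x)}v-\frac{\bar u_x^2\phi}{v\bar v},\\
\Big(\frac{(u,\theta)_x}v-\frac{(\bar u,\bar\theta)_x}{\bar v}\Big)_x
=\frac{Z_{xx}}v-\frac{v_xZ_x}{v^2}
-\Big(\frac{(\bar u,\bar\theta)_x\,\phi}{v\bar v}\Big)_x .
\end{gather*}
Freezing the coefficients at $U_+$ by \eqref{bounds}, we obtain
\begin{equation}\label{frozen}
\phi_t=\psi_x+f_1,\qquad
\psi_t=\nu\psi_{xx}+\frac{p_+}{v_+}\phi_x+f_2,\qquad
\zeta_t=\frac\kappa{c_vv_+}\zeta_{xx}+f_3 .
\end{equation}
Here $f_1$ is the first component of $\sum_i\dot X_iU_{ix}$, and
$f=(f_1,f_{1x},f_2,f_3)$ satisfies
\[
|f|\le C\Big((1+|W_x|)|Z_x|+\e|Z_{xx}|+\e A+|Q|+\sum_i|\dot X_i|m_i\Big).
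\]
By \eqref{small}, $\big\||W_x||Z_x|\big\|\le\e\|Z_x\|_{L^\infty}\le\e\|Z_x\|_{H^1}$.
Together with \eqref{Xb} and $\|Q\|\le C$, this gives $\|f\|^2\le C\mathcal R$.

In the derivative of $\cE_1$ the terms containing $\psi_{xx}$ cancel:
\[
\dot\cE_1=\int\phi_x(\nu\phi_{xt}-\psi_t)+\int\psi_x\phi_t
=-\frac{p_+}{v_+}\|\phi_x\|^2+\int\phi_x(\nu f_{1x}-f_2)+\int\psi_x(\psi_x+f_1).
\]
Young's inequality gives \eqref{E1}. In the same way, \eqref{E2} and \eqref{Ydot}
follow from \eqref{frozen}, \eqref{equiv} and
\[
\frac d{dt}\|Z_x\|^2=-2\int Z_t\cdot Z_{xx},\qquad
\frac d{dt}\|\phi_x\|^2=2\int\phi_x(\psi_{xx}+f_{1x}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
For $0<\tau<1$, consider
\[
\mathcal L:=\cE_0+\tau\cE_1+\tau^2\big(\|Z_x\|^2-\cE_C\big).
\]
Add \eqref{E0}, $\tau$ times \eqref{E1}, and $\tau^2$ times \eqref{E2} and \eqref{EC}.
Using \eqref{equiv} for the term $\|W_x\|^2$ in \eqref{EC}, we find
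\begin{multline*}
\dot{\mathcal L}+(c-C\tau)\big(\|Z_x\|^2+\GS+\tau\|\phi_x\|^2\big)
+c\tau^2\big(\|Z_{xx}\|^2+\GC\big)\\
\le C\e\bD+C(1+t)^{-3/2}\|W\|^2+C\|Q\|,
\end{multline*}
with $c$ and $C$ independent of $\tau$ and $\e$. Note that
$\cE_1\ge\frac\nu4\|\phi_x\|^2-\frac1\nu\|\psi\|^2$. We can therefore fix $\tau$,
independently of $\e$, so small that $C\tau\le c/2$ and
$\mathcal L\sim\|W\|^2+Y\sim\|W\|_{H^1}^2$. By \eqref{equiv}, for sufficiently small
$\e$ the terms on the left control $\bD$ and absorb $C\e\bD$. Thus
\[
\dot{\mathcal L}+c\,\bD\le C(1+t)^{-3/2}\mathcal L+C\|Q\| .
\]
Gr\"onwall's inequality and Lemma~\ref{lem:Q} give
\[
\sup_{[0,T]}\|W\|_{H^1}^2+\int_0^T\bD\,dt\le C\big(\|W(0)\|_{H^1}^2+\delta_0\big).
\]
The terms $Y$ and $|\dot Y|$ in \eqref{apriori} are then bounded by \eqref{equiv},
\eqref{Ydot} and Lemma~\ref{lem:Q}. That lemma also contains \eqref{extra}.
\end{proof}

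\end{document}
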